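# Level m strata and Traverso's formula via transversality and lattices

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Consider a versal family of $p$-divisible groups of codimension $c$ and dimension $d$ in characteristic $p$, and a fibre $D$ of it. Vasiu proved that the locus where the $p^m$-torsion is isomorphic to $D[p^m]$ is regular of codimension $\dim\mathbf{Aut}(D[p^m])$, that Traverso's formula gives this number for large $m$, and that the locus is affine over the base under a finiteness hypothesis. We give a short proof of all parts of his theorem. Regularity and the codimension follow from one transversality statement, without the deformation theory of truncated Barsotti–Tate groups. Traverso's formula follows from one count of lengths of lattices, without first proving isogeny invariance and without computing any example.

## 1. Introduction

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. Write $W:=W(k)$ for its Witt ring, $W_m$ for Witt vectors of length $m$, and $\sigma$ for the Frobenius of Witt vectors. Fix positive integers $c,d,m$ and put $r:=c+d$.

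Throughout, $D$ is a $p$-divisible group over $k$ whose codimension is $c$ and whose dimension is $d$. Its contravariant $F$-isocrystal is a direct sum of $v$ simple ones. The $s$-th summand has dimension $r_s=c_s+d_s$ and slope $\alpha_s=d_s/r_s$. We write $n_D$ for the least positive integer $n$ such that $D[p^n]$ determines $D$ up to isomorphism (see [Ma, Ch. III] or [Tr1, Thm. 3]).

We are also given a smooth $k$-scheme $\mathcal A$ of pure dimension $cd$ and a $p$-divisible group $\mathcal D$ over it, of codimension $c$ and dimension $d$. We assume that $\mathcal D$ is versal at every point of $\mathcal A(k)$ and that one of its fibres is isomorphic to $D$.

**1.1. Definition.** We put $\gamma_D(m):=\dim\mathbf{Aut}(D[p^m])$, $s_D:=\gamma_D(n_D)$, and
$$\nu_D:=\frac12\sum_{s,t=1}^v r_sr_t|\alpha_s-\alpha_t|=\frac12\sum_{s,t=1}^v|c_sd_t-c_td_s|.$$

Our goal is a simpler proof of the following result, which is [Va, Thm. 1.2].

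**1.2. Basic Theorem (Vasiu).** *In this situation:*

**(a)** *the points $y\in\mathcal A(k)$ with $y^*(\mathcal D)[p^m]\cong D[p^m]$ are the $k$-points of a unique reduced, locally closed subscheme $\mathfrak s_D(m)$ of $\mathcal A$;*

**(b)** *$\mathfrak s_D(m)$ is regular and equidimensional;*

**(c)** *its dimension is $cd-\gamma_D(m)$;*

**(d)** *if $m\ge n_D$, then $\mathfrak s_D(m)=\mathfrak s_D(n_D)$ and $\gamma_D(m)=s_D$;*

**(e)** *$s_D$ depends only on the isogeny class of $D$;*

**(f)** *$\dim\mathfrak s_D(n_D)=\nu_D$;*

**(g)** *the immersion $\mathfrak s_D(m)\to\mathcal A$ is quasi-affine;*

**(h)** *this immersion is affine if $m\ge2$ and the restriction map $\mathbf{Aut}(D[p^m])(k)\to\mathbf{Aut}(D[p])(k)$ has finite image.*

As in [Va], the stratum is locally the inverse image of an orbit in $\mathbf{GL}_r(W_m)$. Two observations shorten the rest of the proof.

The first is that, in a chart centred at a point of the stratum, the family moves to first order only in the zeroth Witt coordinate. The orbit supplies the remaining directions, one Witt coordinate at a time. So the family is transversal to the orbit, and (b) and (c) follow together.

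The second concerns $\gamma_D(m)$, which is the dimension of the kernel modulo $p^m$ of a map $\varphi-1:\Lambda\to L$ between two lattices in the isocrystal of endomorphisms. The same isocrystal contains a pair of lattices $\Lambda_0\subseteq L_0$ for which $\varphi-1$ is onto. The quotients $L/\Lambda$ and $L_0/\Lambda_0$ have lengths $cd$ and $\nu_D$, and $s_D$ is their difference.

**1.3. On literature.** The orbit description goes back to Traverso [Tr2]. We take from [Va] the group action, the charts with their Kodaira–Spencer computation, and the idea of an induction on Witt coordinates. We reprove what we need, in the matrix form familiar from truncated displays [La].

The proof of (b) in [Va] uses Grothendieck's deformation theorem for truncated Barsotti–Tate groups [Il2, Thm. 4.4 and Cor. 4.8]. So does the approach to (b) and (c) through stacks in [We] and [NVW, Sect. 2]. Lemma 2.3 replaces that theorem here.

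Part (f) and a version of (e) are due to Traverso [Tr2]. In [Va], part (e) is proved first, by means of a finite cover of the stratum that trivializes $\mathcal D[p^m]$. Part (f) is then computed for minimal groups, using Kraft's classification and the main theorem of [Oo].

The work closest to our Theorem 2.4 is that of Grammatica, Skorobogatov, and Yang [GSY]. They describe truncated homomorphisms as a kernel of Frobenius minus one, and prove by the snake lemma that its eventual dimension is invariant under isogenies of Dieudonné modules. From this invariance they go on to derive a slope formula for Brauer groups. Our Lemma 2.2 is a matrix version of their description and of [Va, Lem. 2.2.1 and Thm. 2.4 (b)], and our length count is of the same kind as theirs. What we add is the comparison with lattices that need not come from a Dieudonné module, which leaves no special case to compute. Solving $\varphi(x)-x=z$ slope by slope is classical, cf. [Il1, Ch. II, Sect. 5].

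For (h) we keep Chevalley's theorem from [Va], but replace the theory of exact subgroups [CPS] by the closedness of unipotent orbits. Longer arguments show that the hypothesis of (h) can be dropped; see [NVW] and [WY, Thm. 3.5]. For finer properties of the numbers $\gamma_D(m)$, see [GV].

**1.4. Standard results used.**

**(i)** *Dieudonné theory* [Dem, Chs. III and IV]. Over a perfect field, the Dieudonné functor is an anti-equivalence from finite commutative group schemes of $p$-power order, and from $p$-divisible groups, to the corresponding Dieudonné modules. It commutes with extensions of perfect fields and turns $p^m$-torsion into reduction modulo $p^m$. Every $F$-isocrystal over $k$ is a direct sum of simple ones. A simple one of slope $a/n$, in lowest terms, has dimension $n$ and a basis fixed by $p^{-a}\varphi^n$.

**(ii)** *The Dieudonné crystal* [BBM, Chs. 3 and 4]. Let $R$ be a smooth $k$-algebra, $\tilde R$ a $p$-adically complete flat lift of it to $W$, and $\Phi$ a Frobenius lift of $\tilde R$. A $p$-divisible group over $R$ of height $r$ and dimension $d$ gives a projective $\tilde R$-module $N$ of rank $r$, a $\Phi$-linear map $\phi_N:N\to N$, and a connection $\nabla$, with
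$$\nabla\circ\phi_N=(\phi_N\otimes d\Phi)\circ\nabla.$$
The Hodge filtration $F^1\subseteq N/pN$ is a direct summand of rank $d$ killed by $\phi_N$. Base change along a Frobenius-compatible $W$-homomorphism $\tilde R\to W$ gives the Dieudonné module of the corresponding fibre. (This normalization differs from that of [Dem] by a Frobenius twist, which does not affect (i).)

If the group is versal at a $k$-point $y$, then the Kodaira–Spencer map $T_y\operatorname{Spec}R\to\operatorname{Hom}(F^1_y,(N/pN)_y/F^1_y)$ induced by $\nabla$ is onto. This is the first-order case of [Me, Ch. V, Thm. 1.6].

**(iii)** *Orbits.* An orbit of an algebraic group is smooth and locally closed, and its dimension is the codimension of the stabilizer [Bo, Sect. 1]. Orbits of a unipotent group on an affine variety are closed (Kostant–Rosenlicht, [Bo, Prop. 4.10]). A variety that receives a finite surjective morphism from an affine variety is affine (Chevalley, [Gro, (6.7.1)]).

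**1.5. On contents.** Section 2 consists of semilinear algebra over $k$ and does not involve $\mathcal A$. Section 3 deduces the Basic Theorem.

## 2. Orbits of truncated Dieudonné modules

We write $\ell$ for the length of a $W$-module. If $P$ is a free $W$-module of rank $n$, then a basis and the Witt coordinates make $P/p^mP$ an algebraic group over $k$ with underlying variety $\mathbb A^{mn}$. Linear, bilinear, and $\sigma$-linear maps induce morphisms. In particular, the structure does not depend on the basis. Choosing an adapted basis, we see that *every submodule of $P/p^mP$ is a closed subgroup whose dimension equals its length*. Kernels, stabilizers, and orbits carry their reduced structures.

**2.1. The action.** We write $r\times r$ matrices in blocks according to $r=c+d$. Put $\Delta:=\operatorname{diag}(1_c,p1_d)$ and $\Delta':=\operatorname{diag}(p1_c,1_d)$. Let $L:=\mathrm M_r(W)$ and $\Lambda:=L\cap\Delta^{-1}L\Delta$. The ring $\Lambda$ consists of the matrices whose upper right block is divisible by $p$, so $\ell(L/\Lambda)=cd$. There are two ring homomorphisms $\iota,\tau:\Lambda\to L$, given by
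$$\iota(h)=h=\begin{pmatrix}h_1&ph_2\\h_3&h_4\end{pmatrix},\qquad \tau(h)=\Delta\sigma(h)\Delta^{-1}=\sigma\begin{pmatrix}h_1&h_2\\ph_3&h_4\end{pmatrix}.\tag{1}$$
We use the same letters for the induced morphisms $\Lambda/p^m\Lambda\to L/p^mL$. An element of $\Lambda/p^m\Lambda$ is a quadruple $(h_1,h_2,h_3,h_4)$ of blocks over $W_m(k)$.

Let $\mathcal H_m$ and $\mathcal X_m$ be the unit groups of $\Lambda/p^m\Lambda$ and $L/p^mL$. By the Cayley–Hamilton theorem, each is the open set where the determinant is nonzero modulo $p$, and inversion is a morphism. Both are thus connected affine algebraic groups of dimension $mr^2$. The group $\mathcal H_m$ acts on the variety $\mathcal X_m$ by
$$h\cdot g:=\iota(h)\,g\,\tau(h)^{-1}.$$

For $g$ in $\mathbf{GL}_r(W)$ (resp. in $\mathcal X_m(k)$), let $M_g$ be the module $W^r$ (resp. $W_m(k)^r$) with Frobenius $g\Delta\sigma$ and Verschiebung $\sigma^{-1}\Delta'g^{-1}$. By the elementary divisor theorem, the modules $M_g$ with $g\in\mathbf{GL}_r(W)$ are, up to isomorphism, exactly the Dieudonné modules of $p$-divisible groups of codimension $c$ and dimension $d$.

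Choose $g_D\in\mathbf{GL}_r(W)$ corresponding to $D$. Let $\mathcal O_m\subseteq\mathcal X_m$ be the orbit of its reduction, and let $\mathcal C_m\subseteq\mathcal H_m$ be the stabilizer. Let $\varphi$ be conjugation by $g_D\Delta\sigma$ on $L[1/p]$. For $h\in\Lambda$ we have $\varphi(h)=g_D\tau(h)g_D^{-1}\in L$.

**2.2. Lemma.** *For $g,g'\in\mathcal X_m(k)$, the map $\iota$ induces a bijection*
$$\{h\in\Lambda/p^m\Lambda\mid\iota(h)g=g'\tau(h)\}\longrightarrow\operatorname{Hom}(M_g,M_{g'}).$$

*Proof:* Given $f\in L/p^mL$, put $b:=\sigma^{-1}(g'^{-1}fg)$. The map $f$ commutes with Frobenius if and only if $b\Delta=\Delta f$. It commutes with Verschiebung if and only if $f\Delta'=\Delta'b$. In blocks, these two equations together are equivalent to
$$b_{11}=f_{11},\qquad f_{12}=pb_{12},\qquad b_{21}=pf_{21},\qquad b_{22}=f_{22}.$$
By (1), this says that $f=\iota(h)$ and $\sigma(b)=\tau(h)$ for some $h$. That $h$ is necessarily $(f_{11},b_{12},f_{21},f_{22})$. $\square$

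**2.2.1. Corollary.** **(a)** *A point $g\in\mathcal X_m(k)$ lies in $\mathcal O_m$ if and only if $M_g$ is isomorphic to the Dieudonné module of $D[p^m]$.*

**(b)** *We have $\gamma_D(m)=\operatorname{codim}(\mathcal O_m,\mathcal X_m)=\dim\operatorname{Ker}(\varphi-1:\Lambda/p^m\Lambda\to L/p^mL)$.*

**(c)** *If $m\ge n_D$, then $\gamma_D(m)=s_D$.*

*Proof:* Part (a) follows from the lemma, since $h$ is a unit exactly when $\iota(h)$ is.

The lemma holds over every algebraically closed extension $K$ of $k$. With 1.4 (i), it gives bijections $\mathcal C_m(K)\cong\mathbf{Aut}(D[p^m])(K)$ that are functorial in $K$. Such a functor determines the dimension of a $k$-scheme of finite type. Indeed, the dimension is the least $n$ such that every $K$-point, for every $K$, comes from an algebraically closed subextension of transcendence degree at most $n$. Hence $\dim\mathcal C_m=\gamma_D(m)$.

The first equality in (b) follows, because $\dim\mathcal H_m=\dim\mathcal X_m$. The second follows because $\mathcal C_m$ is a nonempty open subset of the kernel, which is an algebraic group and so is equidimensional.

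Let $m\ge n_D$. Every point of $\mathcal X_m(k)$ lifts to $\mathbf{GL}_r(W)$. So by (a) and the definition of $n_D$, the orbit $\mathcal O_m$ is the inverse image of $\mathcal O_{n_D}$ under the projection $\mathcal X_m\cong\mathcal X_{n_D}\times\mathbb A^{(m-n_D)r^2}\to\mathcal X_{n_D}$. The two orbits therefore have the same codimension, which proves (c). $\square$

We next describe the tangent space $T$ of $\mathcal X_m$ at a point $g$. Let $V$ be the Verschiebung of Witt vectors, let $[\,\cdot\,]$ be the Teichmüller map, and let $\varepsilon^2=0$. A tangent vector has the form $(1+\xi)g$, where the entries of $\xi$ lie in the kernel of $W_m(k[\varepsilon])\to W_m(k)$. We identify the vector with $\xi$.

For $Z=(z_{ab})\in\mathrm M_r(k)$, let $Z^{(i)}$ be the matrix with entries $V^i[z_{ab}\varepsilon]$. The Witt coordinates give a decomposition of $k$-vector spaces
$$T=T_0\oplus\cdots\oplus T_{m-1},\qquad T_i:=\{Z^{(i)}\mid Z\in\mathrm M_r(k)\}.$$
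If $w\in W$ has residue $\bar w$, then $wV^i[z\varepsilon]=V^i[\bar w^{p^i}z\varepsilon]$. So each $T_i$ is stable under conjugation by $g$.

**2.3. Lemma.** *Let $g\in\mathcal O_m(k)$. Let $S\subseteq T_0\cong\mathrm M_r(k)$ be a subspace that projects onto the space of upper right blocks. Then $S+T_g\mathcal O_m=T$.*

*Proof:* Let $E$ be a matrix with one entry $1$ and all other entries $0$, and let $0\le i<m$. If that entry lies in the upper right block, assume $i\ge1$. For $u\in k\setminus\{-1\}$, the matrix $1+V^i[u]E$ is then a unit of $\Lambda$. By (1) and the identity $\sigma V=p$, it moves $g$ to
$$(1+V^i[u]E)\,g\,(1+w(u)E)^{-1},$$
where
$$w(u)=\begin{cases}V^i[u^p]&\text{if $E$ is in a diagonal block,}\\ pV^i[u^p]&\text{if $E$ is in the lower left block,}\\ V^{i-1}[u]&\text{if $E$ is in the upper right block.}\end{cases}$$
This formula defines a morphism $\mathbb A^1\setminus\{-1\}\to\mathcal X_m$. It factors through $\mathcal O_m$, because it does so on $k$-points and its source is reduced.

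Put $u=\varepsilon$. In the first two cases we get $E^{(i)}\in T_g\mathcal O_m$. In the third we get $E^{(i)}-gE^{(i-1)}g^{-1}\in T_g\mathcal O_m$. The vectors with $i=0$, together with $S$, span $T_0$. The vectors with $i\ge1$ show that $T_i\subseteq T_g\mathcal O_m+T_{i-1}$. The lemma follows by induction on $i$. $\square$

In the next theorem, $\varphi$, $\Lambda$, and $L$ are arbitrary.

**2.4. Theorem.** *Let $(P,\varphi)$ be an $F$-isocrystal over $k$, and let $-\nu$ be the sum of its negative slopes, counted with multiplicities. Let $\Lambda\subseteq L$ be lattices in $P$ with $\varphi(\Lambda)\subseteq L$. Then for all large $m$,*
$$\dim\operatorname{Ker}(\varphi-1:\Lambda/p^m\Lambda\to L/p^mL)=\ell(L/\Lambda)-\nu.$$

*Proof:* We first find lattices $\Lambda_0\subseteq L_0$ in $P$ such that
$$(\varphi-1)\Lambda_0=L_0,\qquad\ell(L_0/\Lambda_0)=\nu,\qquad\Lambda_0^{\varphi=1}\text{ is a finitely generated }\mathbb Z_p\text{-module}.\tag{2}$$
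For this we may assume that $P$ is simple, of dimension $n$ and slope $a/n$. By 1.4 (i), it contains a lattice $\Gamma$ with $\varphi^n\Gamma=p^a\Gamma$.

- If $a=0$, then $(P,\varphi)\cong(W[1/p],\sigma)$. Take $\Lambda_0=L_0=W$. The endomorphism $\sigma-1$ of $W$ has kernel $\mathbb Z_p$. It is onto because it is onto modulo $p$.
- If $a>0$, take $\Lambda_0=L_0=\sum_{j=0}^{n-1}\varphi^j\Gamma$. On this lattice $\varphi$ is topologically nilpotent, so $\varphi-1$ is bijective.
- If $a<0$, take $\Lambda_0=\sum_{j=0}^{n-1}\varphi^{-j}\Gamma$ and $L_0=\varphi\Lambda_0$. Now $\varphi^{-1}$ is topologically nilpotent on $\Lambda_0$, so $\varphi-1=\varphi(1-\varphi^{-1})$ maps $\Lambda_0$ bijectively onto $L_0$. The chain $\Lambda_0\subseteq\varphi\Lambda_0\subseteq\cdots\subseteq\varphi^n\Lambda_0=p^a\Lambda_0$ has $n$ steps of equal length and total length $-an$. Hence $\ell(L_0/\Lambda_0)=-a=\nu$.

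We return to a general $P$. After multiplying $\Lambda_0$ and $L_0$ by a power of $p$, we have $\Lambda_0\subseteq\Lambda$, and hence $L_0\subseteq L$. Take any $m$ with $p^mL\subseteq\Lambda_0$, and let $\mathcal K$ be the kernel in the statement.

By (2), $\varphi-1$ restricts to a surjection of algebraic groups $\Lambda_0/p^m\Lambda\to L_0/p^mL$. Its kernel $\mathcal K_0$ therefore has dimension
$$\ell(\Lambda_0/p^m\Lambda)-\ell(L_0/p^mL)=\ell(L/\Lambda)-\ell(L_0/\Lambda_0)=\ell(L/\Lambda)-\nu.$$

It remains to see that $\mathcal K_0$ has finite index in $\mathcal K$. If $x\in\Lambda$ represents a point of $\mathcal K$, then $(\varphi-1)x\in p^mL\subseteq L_0=(\varphi-1)\Lambda_0$. So $x\in\Lambda_0+\Lambda^{\varphi=1}$. Thus $\mathcal K$ is the sum of $\mathcal K_0$ and the image of $\Lambda^{\varphi=1}$. That image is finite, since it is killed by $p^m$ and $\Lambda^{\varphi=1}\subseteq p^{-m}\Lambda_0^{\varphi=1}$ is finitely generated over $\mathbb Z_p$. $\square$

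**2.4.1. Corollary.** *We have $s_D=cd-\nu_D$.*

*Proof:* Apply the theorem to $\Lambda$, $L$, and $\varphi$ of Subsection 2.1. The isocrystal $L[1/p]$ is the tensor product of the isocrystal of $D$ with its dual. Each pair $(s,t)$ thus contributes the slope $\alpha_s-\alpha_t$ with multiplicity $r_sr_t$, so $\nu=\nu_D$. Now use Corollary 2.2.1 (b) and (c). $\square$

**2.5. Lemma.** *If $\mathbf{Aut}(D[p^m])(k)\to\mathbf{Aut}(D[p])(k)$ has finite image, then $\mathcal O_m$ is affine.*

*Proof:* Put $Q:=\mathbf{GL}_c\times\mathbf{GL}_d$. Let $\rho:\mathcal H_m\to Q$ be the homomorphism $h\mapsto(h_1,h_4)\bmod p$. As $\rho(h)$ depends only on $\iota(h)$ modulo $p$, the hypothesis and Lemma 2.2 show that $\rho(\mathcal C_m)$ is finite. Taking Teichmüller lifts of entries gives a section $q\mapsto[q]$ of $\rho$ as a morphism of varieties.

If $h\in\mathcal U:=\operatorname{Ker}\rho$, then $(h-1)^2\in p\Lambda/p^m\Lambda$, so $h$ has $p$-power order. Hence $\mathcal U$ is unipotent, and its orbit $\mathcal U\cdot g_D$ is closed in $\mathcal X_m$ by 1.4 (iii).

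Let $\mathcal H_m$ act on $Q\times\mathcal X_m$ by $h\cdot(q,g)=(\rho(h)q,h\cdot g)$. The orbit of $(1,g_D)$ is
$$\mathcal O'=\{(q,g)\mid[q]^{-1}\cdot g\in\mathcal U\cdot g_D\}.$$
It is closed, hence affine. The projection $\mathcal O'\to\mathcal O_m$ is equivariant and surjective, and its fibres are in bijection with the finite set $\rho(\mathcal C_m)$. It is therefore finite over a dense open subset of $\mathcal O_m$, and by translation over all of $\mathcal O_m$. Chevalley's theorem shows that $\mathcal O_m$ is affine. $\square$

## 3. The proof of the Basic Theorem

**3.1. Proof of 1.2 (a).** Let $y\in\mathcal A(k)$. Choose an affine open neighbourhood $\mathcal B=\operatorname{Spec}R$ of $y$ with étale coordinates $x_1,\dots,x_{cd}$ whose only common zero is $y$. Let $\tilde R$ be the $p$-adically complete, formally étale lift of $R$ over $W[x_1,\dots,x_{cd}]$. The ideal $J:=(x_1,\dots,x_{cd})$ satisfies $\tilde R/J=W$.

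Let $\Phi$ be the Frobenius lift with $\Phi(x_j)=x_j^p$. It determines a Frobenius-compatible $W$-homomorphism $\delta:\tilde R\to W(R)$ which lifts $\tilde R\to R$ and satisfies $\delta(x_j)=[x_j]$ (see [Il1, Ch. 0, Sect. 1.3]).

Let $(N,\phi_N,\nabla,F^1)$ be attached to $\mathcal D$ as in 1.4 (ii). Shrinking $\mathcal B$, we may choose a basis $e=(e_1,\dots,e_r)$ of $N$ whose last $d$ members lift a basis of $F^1$. Since $\phi_N$ kills $F^1$, we have $\phi_N(e)=eG\Delta$ for some $G\in\mathrm M_r(\tilde R)$.

For $z\in\mathcal B(k)$, let $G_z\in\mathrm M_r(W)$ be the image of $G$ under $W(z)\circ\delta$. The Dieudonné module of $z^*(\mathcal D)$ has Frobenius $G_z\Delta\sigma$. Its cokernel has length $d$, so $G_z$ is invertible. As this holds for all $z$, the matrix $\delta(G)$ defines a morphism
$$\eta:\mathcal B\to\mathcal X_m,\qquad z\mapsto G_z\bmod p^m.$$
We call $(\mathcal B,\eta)$ a *chart centred at $y$*.

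By Corollary 2.2.1 (a), the $k$-points of the locally closed subscheme $\eta^{-1}(\mathcal O_m)$ are exactly the $z\in\mathcal B(k)$ with $z^*(\mathcal D)[p^m]\cong D[p^m]$. A reduced, locally closed subscheme of $\mathcal A$ is determined by its $k$-points. So the schemes $\eta^{-1}(\mathcal O_m)_{\mathrm{red}}$ glue to the required $\mathfrak s_D(m)$, and it is unique. $\square$

**3.2. Proofs of 1.2 (b) and (c).** Let $y\in\mathfrak s_D(m)(k)$, and take a chart centred at $y$. Write
$$G\equiv\Big(1+\sum_jx_jZ_j\Big)G_y\pmod{J^2},\qquad Z_j\in\mathrm M_r(W),$$
and let $\bar Z_j$ be the reduction of $Z_j$ modulo $p$.

Through $\delta$, the tangent vector $\partial/\partial x_j$ at $y$ induces a $W$-homomorphism $\tilde R\to W_m(k[\varepsilon])$. It sends $x_j$ to $[\varepsilon]$ and the other coordinates to $0$, so it kills $J^2$. Therefore
$$d\eta(\partial/\partial x_j)=[\varepsilon]Z_j=\bar Z_j^{(0)}\in T_0.\tag{3}$$

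Since $d\Phi(dx_j)=px_j^{p-1}dx_j$, the identity in 1.4 (ii) gives $\nabla(eG\Delta)\equiv0$ modulo $pJ$. Hence $\nabla(eG)\equiv0$ modulo $J$, that is,
$$\nabla e\equiv-e\,dG\,G^{-1}\equiv-e\sum_jZ_j\,dx_j\pmod J.$$
So the Kodaira–Spencer map sends $\partial/\partial x_j$ to the upper right block of $-\bar Z_j$. By versality, these blocks span the space of all upper right blocks.

Together with (3), this shows that Lemma 2.3 applies to $S:=d\eta(T_y\mathcal B)$. Thus $\eta$ is transversal to $\mathcal O_m$ at $y$.

By 1.4 (iii) and Corollary 2.2.1 (b), the orbit $\mathcal O_m$ is cut out near $\eta(y)$ by $\gamma_D(m)$ functions with independent differentials. By transversality, their pull backs have independent differentials at $y$. So $\eta^{-1}(\mathcal O_m)$ is smooth of dimension $cd-\gamma_D(m)$ at $y$. In particular it is reduced near $y$, and so agrees there with $\mathfrak s_D(m)$. This holds at every $k$-point of the nonempty scheme $\mathfrak s_D(m)$, which proves (b) and (c). $\square$

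**3.3. Proofs of 1.2 (d), (e), and (f).** If $m\ge n_D$, then $\mathfrak s_D(m)$ and $\mathfrak s_D(n_D)$ have the same $k$-points, namely the $y$ with $y^*(\mathcal D)\cong D$. With Corollary 2.2.1 (c), this gives (d).

Corollary 2.4.1 holds for every $p$-divisible group of codimension $c$ and dimension $d$ over $k$, whether or not it is a fibre of $\mathcal D$. As $c$, $d$, and $\nu_D$ are isogeny invariants, we get (e).

By (c) and the same corollary, $\dim\mathfrak s_D(n_D)=cd-s_D=\nu_D$. This is (f). $\square$

**3.4. Proofs of 1.2 (g) and (h).** Both assertions are local on $\mathcal A$, so we work in a chart $(\mathcal B,\eta)$. Every locally closed subscheme of the noetherian affine scheme $\mathcal B$ is quasi-affine, which gives (g).

Under the hypothesis of (h), the orbit $\mathcal O_m$ is affine by Lemma 2.5. As $\mathcal B$ and $\mathcal X_m$ are affine, so is $\mathfrak s_D(m)\cap\mathcal B=(\mathcal B\times_{\mathcal X_m}\mathcal O_m)_{\mathrm{red}}$. This proves (h) and completes the proof of the Basic Theorem. $\square$
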